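\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\up}{\upsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Uq}{U_\up(\mathfrak q_n)}
\newcommand{\Ugl}{U_\up(\mathfrak{gl}_{n|n})}
\newcommand{\bU}{\mathbf U}
\newcommand{\hU}{\widehat U}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sR}{\mathcal R}
\newcommand{\sQ}{\mathcal Q_\up}
\newcommand{\sS}{\mathcal S_\up}
\newcommand{\sC}{\mathscr C}
\newcommand{\sT}{\mathscr T}
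\newcommand{\sG}{\mathscr G}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title[The $R$-matrix and the double of $\Uq$]{The universal $R$-matrix and the quantum double of the quantum queer supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum queer supergroup $\Uq$ is not quasitriangular. By averaging Olshanski's $L$-operator, we construct for it an explicit universal $R$-matrix of coboundary type. In any characteristic other than $2$, and for $\up^4\ne1$, an $R$-matrix exists if and only if $\up$ is not a root of unity of order divisible by $4$. Thus the tensor product of rational, or of polynomial, supermodules is naturally commutative for all these parameters, including the odd roots of unity.

We then prove that $\Uq$ is a cocycle deformation of a Borel type subalgebra of $\Ugl$. As an application, in characteristic $0$ and for $\up$ not a root of unity, $\Uq$ is a subalgebra of $\Ugl$, and its quantum double is a Drinfeld twist of $\Ugl$. The same holds for the small quantum supergroups at odd roots of unity.
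\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The queer Lie superalgebra $\mathfrak q_n$ is, by definition, a subalgebra of $\mathfrak{gl}_{n|n}$, and its representations have a commutative tensor product. Neither fact is visible after quantisation. Olshanski \cite{Ol} defined $\Uq$ by means of a solution $S$ of the Yang--Baxter equation which differs from the one defining $\Ugl$. The resulting Hopf superalgebra is not quasitriangular. It is therefore usually described as having no universal $R$-matrix (see, e.g., \cite[\S2]{CW}) and as not being a subalgebra of $\Ugl$ (see, e.g., \cite{LY}).

Much of the theory has had to be built without these two tools. Highest weight supermodules were studied by Grantcharov, Jung, Kang and Kim \cite{GJKK}, and the queer $q$-Schur superalgebras by Du and Wan \cite{DW}. Du, Lin and Zhou \cite{DLZ} realised $\Uq$ in the manner of Beilinson--Lusztig--MacPherson, with the polynomial representations at roots of unity as their goal. This line was continued in \cite{DGLW, FS}. There are also partial substitutes for an $R$-matrix. Chang and Wang \cite{CW} constructed braiding operators for certain coordinate superalgebras. Savage \cite{Sa} organised the operators coming from $S$ into a ``chiral braiding'', which is natural in only one of its two arguments. Thus it does not exchange two general supermodules.

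In this paper, we recover both tools. For the first, the idea is to add to Olshanski's $L$-operator its conjugate under the odd endomorphism of the natural supermodule. The sum satisfies a simple commutation formula with the Hecke generator. From this we obtain a universal $R$-matrix, in a completion of $\Uq\ot\Uq$, which satisfies Drinfeld's coboundary axioms in place of the quasitriangular ones. The construction works in any characteristic other than $2$ and at all roots of unity whose order is not divisible by $4$. At the remaining ones, no $R$-matrix exists (Theorem \ref{Rmatrix}). Here and below, $\up^4\ne1$.

For the second, the starting point is Olshanski's Manin triple, which says that the double of the Lie superbialgebra $\mathfrak q_n$ is $\mathfrak{gl}_{n|n}$ (see \cite{Ol, LS}). This suggests a quantum statement over formal power series. We prove one for numerical values of $\up$. The algebra $\Uq$ turns out to be a cocycle deformation of a Borel type subalgebra of $\Ugl$ (Theorem \ref{cocycle}). Under this deformation, the $2n-2$ even Chevalley generators of $\Uq$ and its first odd Cartan generator correspond to the $2n-1$ simple roots of $\mathfrak{gl}_{n|n}$. A finiteness property of the cocycle then gives an embedding of $\Uq$ into $\Ugl$ itself, with no completion. It is a Hopf embedding for a twisted comultiplication, and it identifies the twisted $\Ugl$ with the quantum double of $\Uq$ (Theorem \ref{double}). At an odd root of unity, the corresponding statement is an isomorphism of finite dimensional quasitriangular Hopf superalgebras.

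Several of our ingredients come from earlier work. The operators $\beta$ and $d$ below are Savage's \cite{Sa}, and $dc^{-1}$ is a form of the Jucys--Murphy element of Jones and Nazarov \cite{JN}. The normalisation by a square root is Drinfeld's \cite{Dr}. Obtaining a pointed Hopf algebra from its associated graded by a cocycle is a method developed in \cite{Ms, AAGMV, AG}, and our algebras $U(s,t)$ form a cogroupoid in the sense of Bichon \cite{Bi}.

The arrangement of the paper is the following. Section 2 fixes the setting. In Section 3, we establish the commutation formula for the averaged $L$-operator and prove its invertibility. The $R$-matrix is constructed in Section 4.

The remaining sections concern $\Ugl$. In Section 5, we degenerate $S$ to a standard $R$-matrix and obtain PBW type bases along the degeneration. These produce the cocycle in Section 6. The embedding and the quantum double are treated in the last section.

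\section{The quantum queer supergroup $\Uq$ and its tensor supermodules}
Throughout, $\kk$ is an algebraically closed field of characteristic $\neq2$, $\up\in\kk^\times$ satisfies $\up^4\neq1$, and $z=\up-\up^{-1}$. Tensor products follow the sign rule, and $P$ denotes the signed flip. We write $\delta_{\mathsf A}=1$ if the statement $\mathsf A$ holds, and $\delta_{\mathsf A}=0$ otherwise.

Let $n\ge1$ and $I=\{-n,\dots,-1,1,\dots,n\}$. Put $p(i)=0$ for $i>0$, $p(i)=1$ for $i<0$, and $\varphi(i,j)=(-1)^{p(j)}\delta_{|i|,|j|}$. Let $V$ be the superspace with basis $e_i$ of parity $p(i)$ ($i\in I$) and matrix units $E_{ij}$. Set
\begin{align*}
S&=\sum_{i,j}\up^{\varphi(i,j)}E_{ii}\ot E_{jj}+z\sum_{i<j}(-1)^{p(i)}(E_{ji}+E_{-j,-i})\ot E_{ij},\\
J&=\sum_i(-1)^{p(i)}E_{-i,i}.
\end{align*}

\begin{definition}[\cite{Ol}]
The Hopf superalgebra $U=\Uq$ is generated by elements $L_{ij}$ ($i\le j$) of parity $p(i)+p(j)$, subject to
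\begin{equation}\label{RLL}
L_{ii}L_{-i,-i}=1,\qquad L^{12}L^{13}S^{23}=S^{23}L^{13}L^{12},
\end{equation}
where $L=\sum_{i\le j}L_{ij}\ot E_{ij}$. Its coalgebra structure is given by $\Delta(L_{ij})=\sum_{i\le k\le j}L_{ik}\ot L_{kj}$ and $\varepsilon(L_{ij})=\delta_{ij}$.
\end{definition}

For $\up$ transcendental over $\mathbb Q$, this is the algebra of \cite{DLZ}, by \cite[Theorem 2.1]{GJKK}. We put $L_{ij}=0$ for $i>j$, $K_a=L_{aa}$ for $1\le a\le n$, and $K^\gamma=\prod_aK_a^{\gamma_a}$ for $\gamma\in\Z^n$. Among the relations are
\begin{equation}\label{cliff}
K_aL_{-a,a}=L_{-a,a}K_a,\qquad L_{-a,a}^2=z\,\frac{K_a^2-K_a^{-2}}{\up+\up^{-1}}.
\end{equation}

By \cite{Ol}, $L\mapsto S$ makes $V$ a $U$-supermodule, and $J$ is an odd endomorphism of it with $J^2=-1$. The endomorphism $T=PS$ of $V\ot V$ satisfies
\begin{equation}\label{hecke}
T-T^{-1}=z,\qquad T(J\ot1)=(1\ot J)T.
\end{equation}
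Explicitly,
\begin{equation}\label{T}
\begin{aligned}
T(e_i\ot e_j)={}&(-1)^{p(i)p(j)}\up^{\varphi(i,j)}e_j\ot e_i\\
&+\delta_{i<j}\,z\,e_i\ot e_j+\delta_{-i<j}\,(-1)^{p(j)}z\,e_{-i}\ot e_{-j}.
\end{aligned}
\end{equation}
The operators $T$ and $J$, in all positions, define the action of the Hecke--Clifford superalgebra $\mathcal H^c_r$ on $V^{\ot r}$. Its supercommutant is the queer $q$-Schur superalgebra $\sQ(n,r)$. Supermodules over the $\sQ(n,r)$ are called \emph{polynomial}. They are tensored by means of the inclusions $\sQ(n,r+s)\subseteq\sQ(n,r)\ot\sQ(n,s)$.

Let $\varpi_1,\dots,\varpi_n$ be the standard basis of $\Z^n$, and put $\wt(L_{ij})=\varpi_{|j|}-\varpi_{|i|}$. A \emph{weight supermodule} is a $\Z^n$-graded $U$-supermodule $M$ such that $K^\gamma$ acts on $M_\lambda$ by $\up^{\gamma\cdot\lambda}$. For example, $\wt(e_i)=\varpi_{|i|}$. The finite dimensional weight supermodules, with weight preserving homomorphisms of either parity, form a rigid monoidal supercategory $\sC$.

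For $M\in\sC$, let $\beta_M=PL:M\ot V\to V\ot M$. It is invertible because $L$ is triangular, and it is a homomorphism by \eqref{RLL}. It is natural in $M$, and
\begin{equation}\label{half}
\beta_{M\ot N}=(\beta_M\ot1)(1\ot\beta_N),\qquad\beta_V=T.
\end{equation}
Thus $(V,\beta)$ is an object of the Drinfeld centre of $\sC$. So is every \emph{mixed tensor space}, that is, every tensor product $W$ of copies of $V$ and $V^*$. This gives isomorphisms $\beta_{M,W}:M\ot W\to W\ot M$ which are natural in $M$, satisfy the first identity in \eqref{half}, and satisfy
\[
\beta_{M,W\ot W'}=(1\ot\beta_{M,W'})(\beta_{M,W}\ot1).
\]
In the variable $W$, they are natural for $T$, for $\ev:V^*\ot V\to\kk$, and for $\coev:\kk\to V\ot V^*$. They are \emph{not} natural for $J$. This is the chiral braiding of \cite{Sa}.

Let $\sT$ be the category of mixed tensor spaces whose morphisms are obtained from identities, $J$, $T$, $\ev$ and $\coev$ by linear combinations, compositions, tensor products and inverses. It contains all $\beta_{W,W'}$. Let $\hU$ be the superalgebra of all families $(x_W)$, $x_W\in\mathrm{End}_\kk(W)$, which supercommute with the morphisms of $\sT$. It receives a homomorphism from $U$ and contains the projections onto weight spaces. It is the dual of the coordinate superalgebra, which is spanned by the matrix coefficients of the $W$ with the relations imposed by $\sT$. The comodules of the latter are the \emph{rational} supermodules.

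Likewise, $\hU\widehat\ot\hU$ consists of the families $X_{W,W'}\in\mathrm{End}_\kk(W\ot W')$ which supercommute with $f\ot g$ for all $f,g$ in $\sT$. The comultiplication is $\Delta(x)_{W,W'}=x_{W\ot W'}$.

\begin{definition}[cf.\ \cite{Dr}]
A \emph{universal $R$-matrix} for $\Uq$ is an invertible even element $\sR\in\hU\widehat\ot\hU$ with $\sR\Delta(x)=\Delta^{\rm op}(x)\sR$ for all $x\in\hU$. It is of \emph{coboundary type} if, in addition, $(\varepsilon\ot1)\sR=1=(1\ot\varepsilon)\sR$ and
\[
\sR^{12}\,(\Delta\ot1)(\sR)=\sR^{23}\,(1\ot\Delta)(\sR),\qquad\sR^{21}\sR=1.
\]
\end{definition}

\section{The averaged $L$-operator}
For $M\in\sC$, define endomorphisms of $M\ot V$ by
\[
c_M=1\ot J,\qquad d_M=\beta_M^{-1}(J\ot1)\beta_M,\qquad Z_M=1+d_Mc_M^{-1}.
\]
They are natural in $M$, with the usual signs for the odd maps $c_M$ and $d_M$. Both $c_M$ and $d_M$ have square $-1$. Note that
\begin{equation}\label{average}
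\beta_MZ_M=P\bigl(L+(1\ot J)L(1\ot J)^{-1}\bigr).
\end{equation}
On $M\ot V\ot V$, write $T$ for $1\ot T$, and put $x_1=x_M\ot1$ and $x_2=x_{M\ot V}$ for $x=c,d,Z$.

\begin{lemma}\label{comm}
The following formulas hold.
\begin{enumerate}
\item $Z_Mc_M=c_M+d_M=d_MZ_M$.
\item $Z_1Z_2\,T=(T+z\,d_1d_2)\,Z_1Z_2$.
\item $(\beta_VZ_V)^2=2(\up^2+\up^{-2})$ on $V\ot V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula (1) follows from $c_M^2=d_M^2=-1$.

By naturality, $c_2$ and $d_2$ anticommute with $c_1$ and $d_1$. By \eqref{hecke} and \eqref{half}, $Tc_1=c_2T$ and $Td_2=d_1T$. Since $T=T^{-1}+z$, it follows that
\[
Tc_2=c_1T^{-1}+zc_2,\qquad Td_1=d_2T^{-1}+zd_1.
\]
Hence
\begin{equation}\label{four}
\begin{aligned}
Tc_1c_2&=c_2Tc_2=-c_1c_2T^{-1}-z,\\
Td_1d_2&=-d_1Td_1=-d_1d_2T^{-1}+z,\\
Tc_1d_2&=c_2d_1T=-d_1c_2T^{-1}-zd_1c_2,\\
Td_1c_2&=T^{-1}d_1c_2+zd_1c_2=-c_1d_2T^{-1}+zd_1c_2.
\end{aligned}
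\end{equation}
Put $A=(c_1+d_1)(c_2+d_2)$. The sum of the four lines is $TA=-AT^{-1}$, or equivalently $AT=-T^{-1}A$. By (1), $Z_1Z_2=-d_1d_2A$. Using the second line of \eqref{four} and $(d_1d_2)^2=-1$, we obtain
\[
Z_1Z_2T=d_1d_2T^{-1}A=(z-Td_1d_2)A=(T+zd_1d_2)Z_1Z_2,
\]
proving (2).

For (3), take $M=\kk$. Then $\beta_VZ_V=T+c_1Tc_2^{-1}=(2T-z)-zc_1c_2$. We have $(2T-z)^2=z^2+4$ and $(c_1c_2)^2=-1$. By the first line of \eqref{four}, the anticommutator of $2T-z$ and $c_1c_2$ is $-2z$. So the square equals $2z^2+4$, as required.
\end{proof}

Consider the condition
\begin{equation}\label{good}
\up^{2m}\neq-1\quad\text{for all }m\in\Z.
\end{equation}
It says that $\up$ is not a root of unity of order divisible by $4$.

\begin{proposition}\label{invertible}
If \eqref{good} holds, then $Z_M$ is invertible for every $M\in\sC$.
\end{proposition}

\begin{proof}
Suppose that the subsupermodule $\ker Z_M$ is nonzero. Choose in it a nonzero homogeneous vector $w=\sum_jm_j\ot e_j$ whose weight is lexicographically maximal. Let $a>0$ be maximal with $(m_{-a},m_a)\ne(0,0)$, and put
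\[
w'=m_{-a}\ot e_{-a}+m_a\ot e_a.
\]
By the choice of the weight,
\begin{equation}\label{highest}
L_{-a,k}\,w=0\qquad(|k|<a).
\end{equation}
For $x\in V\ot N$, write $x=\sum_ie_i\ot[x]_i$. We claim that
\begin{equation}\label{leading}
[\beta_Mw]_{\pm a}=[\beta_Mw']_{\pm a}.
\end{equation}
For $+a$, this holds because $L$ is triangular. For $-a$, put $u_j=[\beta_M(m_j\ot e_j)]_{-a}$, and let $|k|<a$. By \eqref{highest} and \eqref{half},
\[
0=[\beta_{M\ot V}(w\ot e_k)]_{-a}=[(\beta_M\ot1)(1\ot T)(w\ot e_k)]_{-a}.
\]
Take the coefficient of $e_k$ in the last tensor factor. By \eqref{T}, this gives
\[
q_ku_k+z\sum_{j<k}u_j=0,\qquad\text{where }q_k=\begin{cases}\up,&k>0;\\-\up^{-1},&k<0.\end{cases}
\]
Thus $\sum_{j\le k}u_j=(1-z/q_k)\sum_{j<k}u_j$. The factor $1-z/q_k$ equals $\up^2$ for the $a-1$ negative values of $k$, and $\up^{-2}$ for the $a-1$ positive ones. Therefore $\sum_{j<a}u_j=u_{-a}$, proving \eqref{leading}.

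The vector $c_M^{-1}w$ also satisfies \eqref{highest}, so \eqref{leading} applies to it as well. Now $Z_Mw=0$ and \eqref{average} imply $(X+Y)w'=0$, where
\[
X=(K_a+K_a^{-1})\ot1,\qquad Y=L_{-a,a}\ot(E_{-a,a}+E_{a,-a}).
\]
These operators commute. By \eqref{cliff}, on $M\ot(\kk e_{-a}+\kk e_a)$ we have
\[
X^2-Y^2=(K_a+K_a^{-1})^2+L_{-a,a}^2=\frac{2(K_a+K_a^{-1})(\up K_a+\up^{-1}K_a^{-1})}{\up+\up^{-1}}.
\]
This is invertible by \eqref{good}. Hence $w'=0$, a contradiction.
\end{proof}

\section{A universal $R$-matrix for $\Uq$}
Assume \eqref{good} for the moment. We extend $Z$ to automorphisms $Z_{M,W}$ of $M\ot W$, natural in $M\in\sC$, for all mixed tensor spaces $W$. Put $Z_{M,\kk}=1$ and $Z_{M,V}=Z_M$. The mate of the natural automorphism $Z$ is the natural automorphism
\[
Z^\vee_M=(1_M\ot\ev\ot1)(Z_{M\ot V^*}\ot1)(1_{M\ot V^*}\ot\coev)
\]
of $M\ot V^*$. Put $Z_{M,V^*}=(Z_M^\vee)^{-1}$ and, inductively,
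\begin{equation}\label{Zprod}
Z_{M,W\ot W'}=(Z_{M,W}\ot1)\,Z_{M\ot W,W'}.
\end{equation}
The two factors commute, by naturality. The defining property of the mate becomes
\begin{equation}\label{Zev}
(1\ot\ev)Z_{M,V^*\ot V}=1\ot\ev,\qquad Z_{M,V\ot V^*}(1\ot\coev)=1\ot\coev.
\end{equation}
Define even isomorphisms
\begin{equation}\label{sigma}
\sigma_{M,W}=(Z_{\kk,W}^{-1}\ot1)\,\beta_{M,W}\,Z_{M,W}:\ M\ot W\longrightarrow W\ot M.
\end{equation}
They are natural in $M$, are identities if $M$ or $W$ is $\kk$, and belong to $\sT$ if $M$ is a mixed tensor space. Since $Z_\kk=2$, the map $\sigma_{M,V}$ is one half of \eqref{average}.

\begin{proposition}\label{natural}
The maps $\sigma_{M,W}$ are natural in $W$ for all morphisms of $\sT$, and
\begin{equation}\label{cactus}
(1\ot\sigma_{M,W})\,\sigma_{M\ot W,W'}=(\sigma_{W,W'}\ot1)\,\sigma_{M,W\ot W'}.
\end{equation}
\end{proposition}

\begin{proof}
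For a chosen factor $V$ in $W=W_1\ot V\ot W_2$, let $d^M=d_{M\ot W_1}\ot1_{W_2}$. Then
\begin{equation}\label{slide}
\beta_{M,W}\,d^M=(d^\kk\ot1_M)\,\beta_{M,W}.
\end{equation}
Indeed, by naturality, $\beta_{M,W_1}\ot1$ carries $d_{M\ot W_1}$ to $d_{W_1\ot M}$. By \eqref{half}, $1\ot\beta_M$ carries $d_{W_1\ot M}$ to $d_{W_1}\ot1_M$. Finally, $\beta_{M,W_2}$ acts on other tensor factors.

It suffices to prove naturality for $f:W\to W'$ obtained by tensoring one of $J,T,\ev,\coev$ with identities. In these four cases, define $f^M:M\ot W\to M\ot W'$ to be
\[
d^M,\qquad 1\ot f+z\,d_1^Md_2^M,\qquad1\ot f,\qquad1\ot f,
\]
where the $d$'s are attached to the factors on which $f$ acts. We claim that
\[
Z_{M,W'}(1\ot f)=f^MZ_{M,W}.
\]
For the factors of \eqref{Zprod} at the position of $f$, this is Lemma \ref{comm}(1),(2) or \eqref{Zev}. The other factors commute with $1\ot f$ and $f^M$ by naturality. This proves the claim. Next, \eqref{slide} and the naturality of $\beta$ for $T,\ev,\coev$ give $\beta_{M,W'}f^M=(f^\kk\ot1)\beta_{M,W}$. Using the claim for both $M$ and $\kk$, we obtain
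\[
\sigma_{M,W'}(1\ot f)=(Z_{\kk,W'}^{-1}f^\kk\ot1)\beta_{M,W}Z_{M,W}=(f\ot1)\sigma_{M,W}.
\]

By \eqref{Zprod} and the naturality of $\beta$ in its first variable, each side of \eqref{cactus} has the form $(Z_{\kk,W'}^{-1}\ot Z_{\kk,W}^{-1}\ot1)\,B\,Z_{M,W\ot W'}$. On the left,
\[
B=(1\ot\beta_{M,W})\beta_{M\ot W,W'}=\beta_{W\ot M,W'}(\beta_{M,W}\ot1).
\]
On the right, $B=(\beta_{W,W'}\ot1)\beta_{M,W\ot W'}$. Both expressions equal
\[
(\beta_{W,W'}\ot1)(1\ot\beta_{M,W'})(\beta_{M,W}\ot1).\qedhere
\]
\end{proof}

We next determine the square of $\sigma$.

\begin{lemma}\label{ribbon}
There are even automorphisms $\zeta_W$ in $\sT$, commuting with all morphisms of $\sT$, such that $\zeta_\kk=1$ and
\begin{equation}\label{zeta}
\zeta_{W\ot W'}=\sigma_{W',W}\,\sigma_{W,W'}\,(\zeta_W\ot\zeta_{W'}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega_{W,W'}=\sigma_{W',W}\sigma_{W,W'}$. The two sides of \eqref{cactus} give two expressions for one map which reverses three tensor factors. Applying this map twice and using naturality yields
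\[
\omega_{W\ot W',W''}(\omega_{W,W'}\ot1)=\omega_{W,W'\ot W''}(1\ot\omega_{W',W''}).
\]
Hence \eqref{zeta} defines $\zeta$ consistently, starting from $\zeta_V=1$ and any nonzero scalar $\zeta_{V^*}$. Since $\omega$ is natural, the operation $f\mapsto\zeta f\zeta^{-1}$ on $\sT$ respects tensor products as well as compositions.

This operation fixes $J$. It fixes $T$, since $\zeta_{V\ot V}=\sigma_{V,V}^2$ is a scalar by Lemma \ref{comm}(3). The even endomorphisms of the supermodule $V$ are scalars, so it multiplies $\ev$ by a scalar. Choose $\zeta_{V^*}$ so that this scalar is $1$. Then $\coev$ is fixed too, being determined by $\ev$ and the duality identities. Thus all of $\sT$ is fixed.
\end{proof}

For the converse, we need a calculation in rank one. Let $V_1=\kk e_{-1}+\kk e_1$ and $\xi=L_{-1,1}$. Then $V_1^{\ot r}$ is the weight space of $V^{\ot r}$ of weight $r\varpi_1$, and $\Delta(\xi)=\xi\ot K_1+K_1^{-1}\ot\xi$.

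\begin{lemma}\label{rankone}
For $r\ge1$, the supercommutant of $\mathcal H_r^c$ on $V_1^{\ot r}$ has basis $1,\xi$.
\end{lemma}

\begin{proof}
The operator $\xi$ is odd and nonzero, so it suffices to bound the dimension by $2$. The vector $e_{-1}^{\ot r}$ generates $V_1^{\ot r}$ over $\mathcal H^c_r$, and every $T$ acts on it by $-\up^{-1}$. So an endomorphism is determined by a common $(-\up^{-1})$-eigenvector of the $T$'s. By \eqref{T}, this eigenspace in $V_1\ot V_1$ is spanned by
\[
e_{-1}\ot e_{-1}\quad\text{and}\quad e_1\ot e_{-1}-\up^{-2}e_{-1}\ot e_1.
\]
In a common eigenvector, the coefficients of rearrangements of a word therefore determine one another, and words containing $e_1$ twice do not occur. At most two parameters remain.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{Rmatrix}
The following are equivalent.
\begin{enumerate}
\item $\up$ is not a root of unity of order divisible by $4$.
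\item $\Uq$ has a universal $R$-matrix.
\item $\Uq$ has a universal $R$-matrix of coboundary type.
\end{enumerate}
When they hold, $\sR=P\sigma$ is a universal $R$-matrix, with $\sigma$ as in \eqref{sigma}.
\end{theorem}

\begin{proof}
Assume (1). By Proposition \ref{natural}, $P\sigma$ belongs to $\hU\widehat\ot\hU$. Each $\sigma_{W,W'}$ lies in $\sT$, and so commutes with $\hU$. Hence $P\sigma$ is a universal $R$-matrix.

Choose a square root of every element of $\kk^\times$, with $\sqrt1=1$. Define $\zeta_W^{1/2}$ on each generalised eigenspace of $\zeta_W$ by the binomial series, whose coefficients lie in $\Z[\frac12]$. This is a polynomial in $\zeta_W$, and the family $\zeta^{1/2}$ commutes with all morphisms of $\sT$. Put
\[
\sigma'_{W,W'}=\sigma_{W,W'}\,\zeta_{W\ot W'}^{-1/2}\,(\zeta_W^{1/2}\ot\zeta_{W'}^{1/2}).
\]
These maps lie in $\sT$ and are natural in both variables. By \eqref{zeta}, $\sigma'_{W',W}\sigma'_{W,W'}=1$. Replacing $\sigma$ by $\sigma'$ multiplies both sides of \eqref{cactus} by $\zeta^{-1/2}(\zeta^{1/2}\ot\zeta^{1/2}\ot\zeta^{1/2})$, so \eqref{cactus} still holds. These two identities say that $P\sigma'$ is of coboundary type, proving (3).

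Clearly (3) implies (2). Suppose finally that $\sR$ exists and that $\up^{2m}=-1$ with $m\ge1$. Since $\sR$ commutes with the projections onto total weight spaces, it preserves $V_1^{\ot m}\ot V_1$. By Lemma \ref{rankone}, it acts there as $x+y\,\xi\ot\xi$ with $x,y\in\kk$. By \eqref{cliff}, $\xi^2=0$ on $V_1^{\ot m}$. Comparing the coefficients of $1\ot\xi$ in $\sR\Delta(\xi)=\Delta^{\rm op}(\xi)\sR$ gives $x\up^{-m}=x\up^m$. Thus $x=0$, and $\sR$ is nilpotent on this space, a contradiction.
\end{proof}

\begin{corollary}
Assume \eqref{good}.
\begin{enumerate}
\item The categories of rational and of polynomial supermodules are coboundary monoidal categories. In particular, $M\ot N\cong N\ot M$, naturally in both variables.
\item For supermodules $M$ over $\mathcal H^c_r$ and $N$ over $\mathcal H^c_s$, the $\mathcal H^c_{r+s}$-supermodules induced from $M\ot N$ and from $N\ot M$ are naturally isomorphic.
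\end{enumerate}
\end{corollary}

\begin{proof}
The rational case of (1) restates the theorem. For $W=V^{\ot r}$ and $W'=V^{\ot s}$, the operator $P\sigma'_{W,W'}$ lies in $\sQ(n,r)\ot\sQ(n,s)$. By construction, $\sigma'_{W,W'}$ lies in the image of $\mathcal H^c_{r+s}$, so it commutes with $\sQ(n,r+s)$. This gives the polynomial case.

For (2), take $n\ge r+s$, so that $\mathcal H^c_{r+s}$ acts faithfully. Then $\sigma_{W,W'}$ is a unit of $\mathcal H^c_{r+s}$, and conjugation by it induces the signed flip $\mathcal H^c_r\ot\mathcal H^c_s\to\mathcal H^c_s\ot\mathcal H^c_r$.
\end{proof}

\section{The superalgebras $U(s,t)$ and their PBW type bases}
From here on, \eqref{good} is not assumed. Put
\[
S(t)=\sum_{i,j}\up^{\varphi(i,j)}E_{ii}\ot E_{jj}+z\sum_{i<j}(-1)^{p(i)}\bigl(E_{ji}+t^{2(j-i)}E_{-j,-i}\bigr)\ot E_{ij}.
\]
For $t\ne0$, this is the conjugate of $S$ by $D_t\ot D_t$, where $D_t=\sum_it^{-i}E_{ii}$. So $S(t)$ satisfies the Yang--Baxter equation for all $t$. The matrix $S(0)$ is a multiparameter version of the standard $R$-matrix of $\mathfrak{gl}_{n|n}$.

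\begin{definition}
Let $U(s,t)$ be the superalgebra generated by $L_{ij}$ ($i\le j$), subject to
\begin{equation}\label{RLLst}
L_{ii}L_{-i,-i}=1,\qquad L^{12}L^{13}S(t)^{23}=S(s)^{23}L^{13}L^{12}.
\end{equation}
\end{definition}

Thus $U(1,1)=U$. Applying \eqref{RLLst} twice shows that $L_{ij}\mapsto\sum_kL_{ik}\ot L_{kj}$ defines coassociative homomorphisms
\[
\Delta:U(s,u)\longrightarrow U(s,t)\ot U(t,u).
\]
The coefficient of $E_{ij}\ot E_{kl}$ in \eqref{RLLst} reads
\begin{equation}\label{entries}
\begin{aligned}
&(-1)^{p(L_{ij})p(L_{kl})}\up^{\varphi(j,l)}L_{ij}L_{kl}-\up^{\varphi(i,k)}L_{kl}L_{ij}\\
&\qquad=z(\pm\delta_{k<i}\pm\delta_{j<l})L_{il}L_{kj}\pm\delta_{i+k<0}\,z\,s^{-2(i+k)}L_{-i,l}L_{-k,j}\\
&\qquad\quad\pm\delta_{j+l>0}\,z\,t^{2(j+l)}L_{i,-l}L_{k,-j},
\end{aligned}
\end{equation}
where the signs depend only on parities and will not matter. We note three consequences. The relations are homogeneous for $\wt$. We have $K^\gamma L_{ij}K^{-\gamma}=\up^{\gamma\cdot\wt(L_{ij})}L_{ij}$. Finally, the terms involving $s$ and $t$ vanish if $i,j,k,l$ all have the same sign.

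Fix any ordering of the $L_{ij}$ with $i<j$. A \emph{PBW monomial} is an ordered product $K^\gamma\prod_{i<j}L_{ij}^{m_{ij}}$, where $\gamma\in\Z^n$, $m_{ij}\in\N$, and $m_{ij}\le1$ if $L_{ij}$ is odd. Filter $U(s,t)$ by $\deg L_{ij}=j-i$. On $U(0,0)$, this is a grading.

\begin{proposition}\label{PBW}
For all $s,t\in\kk$, the PBW monomials form a basis of $U(s,t)$, and $\mathrm{gr}\,U(s,t)=U(0,0)$.
\end{proposition}

\begin{proof}
We treat $\up,s,t$ as indeterminates and work over $\mathcal Z[s,t]$, where $\mathcal Z=\Z[\up^{\pm1},(\up+\up^{-1})^{-1}]$. With $\deg s=\deg t=1$, the relations \eqref{entries} are homogeneous. It suffices to prove the basis assertion over this ring, since both statements then follow by specialisation.

First set $s=t=0$. Two distinct generators can be named $L_{ij},L_{kl}$ so that either $i<k$, or $i=k$ and $j>l$. By \eqref{entries}, they commute up to a unit, except for a multiple of $L_{il}L_{kj}$ when $i<k$ and $j<l$. In that case $il+kj<ij+kl$. Also, $(\up+\up^{-1})L_{ij}^2=0$ for odd $L_{ij}$. For monomials $L_{i_1j_1}\cdots L_{i_rj_r}$ of a given length, induction on $\sum_ai_aj_a$ now shows that the PBW monomials span. Since $s$ and $t$ have positive degree, induction on the degree shows that they span over $\mathcal Z[s,t]$.

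Over $\mathbb C(\up,s,t)$, the assignment $L\mapsto D_sLD_t^{-1}$ defines a homomorphism $U(s,t)\to U$ which rescales each generator. By \cite[Theorem 6.2]{Ol} (see also \cite[Proposition 5.5]{DW}), the PBW monomials for some ordering form a basis of $U$ over $\mathbb C(\up)$. Hence they are independent in $U(s,t)$. Each homogeneous component of $U(s,t)$ is thus free of finite rank over $\mathcal Z[K_1^{\pm1},\dots,K_n^{\pm1}]$. Any other ordering gives spanning sets of the same sizes, and so a basis.
\end{proof}

At roots of unity, these algebras have finite dimensional quotients.

\begin{lemma}\label{small}
Let $\up$ have odd order $\ell$, and let $i\le j$ have the same sign. Then $\Delta(L_{ij}^\ell)=\sum_kL_{ik}^\ell\ot L_{kj}^\ell$, and $L_{ij}^\ell$ is central in $U(s,t)$.
\end{lemma}

\begin{proof}
Let $e=(-1)^{p(i)}$. For $i\le l<k\le j$, \eqref{entries} gives $L_{ik}L_{il}=\up^eL_{il}L_{ik}$ and $L_{kj}L_{lj}=\up^eL_{lj}L_{kj}$. So the summands of $\Delta(L_{ij})$ commute up to the primitive $\ell$-th root of unity $\up^{2e}$. The first assertion follows from the quantum binomial theorem.

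Let $\rho_t$ be the representation $L\mapsto S(t)$ of $U(t,t)$. For $k<l$ of the same sign, $\rho_t(L_{kl})$ is a combination of $E_{lk}$ and $E_{-l,-k}$, and has square zero. Also $\rho_t(L_{kk})^\ell=1$. Now \eqref{RLLst} says that
\[
L\cdot(1\ot\rho_t)\Delta(x)=(1\ot\rho_s)\Delta^{\rm op}(x)\cdot L
\]
for the generators $x$ of $U(s,t)$, and hence for all $x$. For $x=L_{ij}^\ell$, this becomes $L(x\ot1)=(x\ot1)L$.
\end{proof}

For $\up$ of odd order $\ell$, let $\fu(s,t)$ be the quotient of $U(s,t)$ by the elements $L_{ij}^\ell-\delta_{ij}$, with $i,j$ of the same sign. By Proposition \ref{PBW} and Lemma \ref{small}, it has a basis of PBW monomials with all exponents in $\{0,\dots,\ell-1\}$. The maps $\Delta$ descend to these quotients, and $\mathrm{gr}\,\fu(s,t)=\fu(0,0)$. The Hopf superalgebra $\fu(1,1)$, of dimension $(2\ell)^{n^2}$, is the \emph{small quantum queer supergroup}.

\section{The Borel type superalgebra $B$ and its cocycle}
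Let $B=U(0,0)$, a graded Hopf superalgebra. We use Sweedler's notation, with the signs given by the sign rule understood. A \emph{cocycle} on $B$ is an even, normalised, convolution invertible form $\chi:B\ot B\to\kk$ such that
\[
\chi(x_{(1)},y_{(1)})\,\chi(x_{(2)}y_{(2)},w)=\chi(y_{(1)},w_{(1)})\,\chi(x,y_{(2)}w_{(2)}).
\]
The deformation $B^\chi$ is the coalgebra $B$ with the product
\[
x\cdot y=\chi(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,\chi^{-1}(x_{(3)},y_{(3)}).
\]
Consider the functionals $f$ on $B$ which vanish in all large degrees and satisfy $f(K^\gamma y)=\up^{\gamma\cdot\lambda}f(y)$ for some $\lambda\in\Z^n$. We call their linear combinations \emph{finite}. Finite functionals are closed under convolution.

Order the generators so that those with $i<j<0$ come first, the odd ones next, and those with $0<i<j$ last. A PBW monomial is then written $K^\gamma b^-yb^+$, and there are only finitely many possibilities for its odd segment $y$. Define $\eta:U(1,0)\to\kk$ by $\eta(K^\gamma)=1$ and $\eta=0$ on all other PBW monomials.

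\begin{lemma}\label{eta}
The functional $\eta$ vanishes on elements of nonzero weight. Moreover,
\[
\eta(L_{ij}x)=\delta_{ij}\eta(x)\quad(i\le j<0),\qquad\eta(xL_{ij})=\delta_{ij}\eta(x)\quad(0<i\le j).
\]
\end{lemma}

\begin{proof}
The first assertion and the case $i=j$ are clear. The relations among generators with negative indices involve neither $s$ nor $t$. So, for $i<j<0$, the straightening in Proposition \ref{PBW} writes $L_{ij}K^\gamma b^-$ as a combination of monomials of the same form and of positive degree. Hence $\eta(L_{ij}K^\gamma b^-yb^+)=0$. The argument for positive indices is symmetric.
\end{proof}

\begin{theorem}\label{cocycle}
There is a cocycle $\chi$ on $B$ and a Hopf superalgebra isomorphism $B^\chi\cong\Uq$ fixing every $L_{ij}$, such that
\begin{enumerate}
\item $\chi(K^\gamma,-)=\varepsilon=\chi(-,K^\gamma)$ for all $\gamma$;
\item the functionals $\chi(L_{ij},-)$ and $\chi^{-1}(-,L_{ij})$ are finite.
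\end{enumerate}
If $\up$ has odd order, the same holds for $\fu(0,0)$ and $\fu(1,1)$.
\end{theorem}

\begin{proof}
The superalgebra $A=U(1,0)$ is a left $U$-comodule algebra and a right $B$-comodule algebra, and the two coactions commute. Define
\[
\psi=(\eta\ot1)\Delta:A\to B,\qquad\theta=(1\ot\eta)\Delta:A\to U.
\]
These maps are filtered, and $\mathrm{gr}\,\eta=\varepsilon$. By Proposition \ref{PBW}, both $\mathrm{gr}\,\psi$ and $\mathrm{gr}\,\theta$ are the identity of $B$. Hence $\psi$ and $\theta$ are bijective. They preserve weights and fix $K^\gamma$ and $L_{ij}$.

Identify $A$ with $B$ by $\psi$, and write $*$ for the product of $A$. The right coaction becomes the comultiplication of $B$, and $\eta$ becomes $\varepsilon$. Since the coactions commute, the left one is $x\mapsto\theta(x_{(1)})\ot x_{(2)}$. Its coassociativity says that $\theta$ is a coalgebra map. So we may also identify $U$ with $B$ as a coalgebra, writing $\cdot$ for the product of $U$.

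Put $\chi(x,y)=\varepsilon(x*y)$. Both coactions are multiplicative. Applying $\varepsilon$ to the $A$-factor of each gives
\[
\chi(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}=x*y=x_{(1)}\cdot y_{(1)}\,\chi(x_{(2)},y_{(2)}).
\]
The cocycle identity is the equality $\varepsilon((x*y)*w)=\varepsilon(x*(y*w))$. The form $\chi$ is invertible because it agrees with $\varepsilon\ot\varepsilon$ in degree $0$. The displayed formula now says that $U=B^\chi$. Property (1) follows from Lemma \ref{eta}.

To prove (2), write $\tilde x=\psi^{-1}(x)$. Lemma \ref{eta} implies
\[
\psi(K^\gamma b^-\tilde yb^+)=K^\gamma b^-yb^+.
\]
Therefore
\[
\chi(L_{ij},K^\gamma b^-yb^+)=\up^{-\gamma\cdot\wt(L_{ij})}\,\eta(L_{ij}b^-\tilde yb^+).
\]
By Lemma \ref{eta} again, this vanishes unless $b^+=1$ and $\wt(b^-)=-\wt(L_{ij})-\wt(y)$. The generators occurring in $b^-$ have lexicographically positive weights, all of them positive roots of $\mathfrak{gl}_n$. So only finitely many pairs $(b^-,y)$ remain, and $\chi(L_{ij},-)$ is finite. Similarly,
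\[
\chi(K^\gamma b^-yb^+,L_{ij})=\eta(b^-\tilde yb^+L_{ij})
\]
vanishes unless $b^-=1$ and $(y,b^+)$ lies in a finite set. Thus $\chi(-,L_{ij})$ is finite. Up to signs, the matrix $(\chi^{-1}(-,L_{ij}))$ is the inverse, under convolution, of the matrix $(\chi(-,L_{ij}))$. The latter is unitriangular by (1). Hence the entries of the former are finite.

The same proof applies to the algebras $\fu(s,t)$.
\end{proof}

For polynomial supermodules, the deformation can be written down directly. Let $T(0)=PS(0)$. After a rescaling of basis vectors, it gives the usual action of the Hecke algebra on $V^{\ot r}$. Its commutant is thus the $q$-Schur superalgebra $\sS(n|n,r)$.

\begin{corollary}\label{schur}
There are embeddings $\sQ(n,r)\to\sS(n|n,r)$, $r\geq0$, such that restriction along them is a monoidal functor.
\end{corollary}

\begin{proof}
Let $L^{(k)}\in U(1,0)\ot\mathrm{End}(V^{\ot r})$ be $L$ in the $k$-th position, and put $F_r=(\eta\ot1)(L^{(r)}\cdots L^{(1)})$. This operator is unitriangular. By \eqref{RLLst}, $T_kF_r=F_rT(0)_k$ in every position $k$. Hence $x\mapsto F_r^{-1}xF_r$ maps $\sQ(n,r)$ into $\sS(n|n,r)$.

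The operator $(F_r\ot F_s)^{-1}F_{r+s}$ commutes with $T(0)_k$ for $k\neq r$, so it lies in $\sS(n|n,r)\ot\sS(n|n,s)$. It intertwines the two images of $\sQ(n,r+s)$ in that algebra, and thus provides the monoidal structure. The associativity condition holds since both sides equal $(F_r\ot F_s\ot F_t)^{-1}F_{r+s+t}$.
\end{proof}

\section{The quantum double of $\Uq$}
In this section, $\kk$ has characteristic $0$, and the order $\ell$ of $\up$ is odd or infinite. If $\ell=\infty$, put $\fu=\Uq$, $\fb=B$ and $\Gamma=\Z^n$. Otherwise, put $\fu=\fu(1,1)$, $\fb=\fu(0,0)$ and $\Gamma=(\Z/\ell)^n$. Fix a fourth root of $\up$, taken to be a power of $\up$ if $\ell<\infty$.

Let $\epsilon_i$ ($i\in I$) be the standard basis of $\Z^I$, with the form $(\epsilon_i,\epsilon_j)=-(-1)^{p(i)}\delta_{ij}$. For $i\ne n$, let $i^+$ be the successor of $i$ in $I$, and put $\alpha_i=\epsilon_{i^+}-\epsilon_i$. These are simple roots of $\mathfrak{gl}_{n|n}$, and only $\alpha_{-1}$ is odd. If $\ell=\infty$, let $\bU$ be the Drinfeld--Jimbo superalgebra $\Ugl$ of \cite{Ya}, and put
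\[
\Lambda=\{\mu\in\tfrac12\Z^I\mid\mu_a+\mu_{-a}\in\Z\text{ for all }a\}.
\]
Otherwise, let $\bU$ be the corresponding small quantum supergroup, of dimension $(2\ell)^{2n^2}$, and put $\Lambda=(\Z/\ell)^I$. In both cases $\bU=\bU^+\bU^0\bU^-$, where $\bU^0$ is generated by elements $\mathbf K_i^{\pm1}$ ($i\in I$). Let $\sG$ be the braided category of $\Lambda$-graded $\bU$-supermodules such that $\mathbf K_i$ acts by $\up^{\mu_i}$ in degree $\mu$ and the augmentation ideal of $\bU^-$ acts locally nilpotently. If $\ell<\infty$, it consists of all $\bU$-supermodules.

Recall that the modules of a quantum double are the Yetter--Drinfeld modules. We consider those Yetter--Drinfeld supermodules over $\fu$ or $\fb$ on which the $K_a$ act diagonalisably with eigenvalues in $\up^\Z$. This condition is automatic if $\ell<\infty$. We shall use the following known results; (c) and (d) carry over to superalgebras with the sign rule.

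\begin{itemize}
\item[(a)] \cite{Ya}, \cite[\S5.1]{AA}. Consider a diagonal braiding with $q_{ij}q_{ji}=\up^{2(\alpha_i,\alpha_j)}$, $q_{-1,-1}=-1$, and $q_{ii}=\up^{(\alpha_i,\alpha_i)}$ for $i\ne-1$. Its Nichols algebra has a PBW basis with one generator of degree $\epsilon_j-\epsilon_i$ for each $i<j$. The exponents are less than $2$ if $i<0<j$, and less than $\ell$ otherwise.
\item[(b)] \cite{Ya, Ma}. In $\Lambda$-graded superspaces with the braiding $\up^{(\mu,\mu')}P$, the algebra $\bU^+$ is the Nichols algebra on its Chevalley generators, and $\sG$ is its category of Yetter--Drinfeld modules. The coaction is dual to the action of $\bU^-$, the graded dual of $\bU^+$. This is the quantum double construction of $\bU$.
\item[(c)] \cite{Be}. Yetter--Drinfeld modules over a bosonisation $R\#\kk\Gamma$ are the same as Yetter--Drinfeld modules over $R$ inside the braided category of Yetter--Drinfeld modules over $\kk\Gamma$.
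\item[(d)] \cite[Theorem 2.7]{MO}. The Yetter--Drinfeld modules over $H$ and over a cocycle deformation $H^\chi$ form equivalent braided categories. The equivalence keeps the coaction and replaces the action by
\begin{equation}\label{MO}
h\triangleright m=\chi(h_{(1)},m_{(-1)})\,\chi^{-1}\bigl((h_{(2)}m_{(0)})_{(-1)},h_{(3)}\bigr)\,(h_{(2)}m_{(0)})_{(0)}.
\end{equation}
\end{itemize}

\begin{lemma}\label{borel}
There is a braided equivalence between $\sG$ and the category of Yetter--Drinfeld supermodules over $\fb$ which preserves the underlying superspaces. Under it, every element of $\fb$ acts as an element of $\bU^+\bU^0$, with $K_a$ acting as $\mathbf K_a\mathbf K_{-a}$. Every finite functional acts, through the coaction, as an element of $\bU^0\bU^-$.
\end{lemma}

\begin{proof}
The degree zero part of $\fb$ is $\kk\Gamma$. By Radford's theorem, $\fb=R\#\kk\Gamma$ for a graded braided Hopf superalgebra $R$. The elements $x_i=L_{i,i^+}L_{i^+,i^+}^{-1}$ satisfy
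\[
\Delta(x_i)=x_i\ot1+L_{ii}L_{i^+,i^+}^{-1}\ot x_i,
\]
so they are primitive in $R$. They generate $R$, because, for $i<j<l$, \eqref{entries} expresses $zL_{il}L_{jj}$ in terms of $L_{ij}$ and $L_{jl}$.

A Yetter--Drinfeld supermodule over $\kk\Gamma$, of the kind considered, is a superspace graded by pairs $(\lambda,\gamma)\in\Gamma^2$. Here $\lambda$ is the weight and $K^\gamma$ gives the coaction. The braiding is $\up^{\gamma\cdot\lambda'}P$. Identify $\Lambda$ with $\Gamma^2$ by
\[
\lambda_a=\mu_{-a}+\mu_a,\qquad\gamma_a=\mu_{-a}-\mu_a.
\]
Then $x_i$ has degree $\alpha_i$, and
\begin{equation}\label{cartan}
\gamma\cdot\lambda'=(\mu,\mu')+\kappa(\mu,\mu')-\kappa(\mu',\mu),\qquad\kappa(\mu,\mu')=\sum_a\mu_{-a}\mu'_a.
\end{equation}
In particular, the braiding of the $x_i$ is as in (a). The algebra $R$ maps onto their Nichols algebra. By (a) and the PBW bases of Section 5, the two have the same graded dimension. Hence $R$ is that Nichols algebra.

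By \eqref{cartan}, the identity functor on $\Lambda$-graded superspaces, with monoidal structure given by the bicharacter $\up^{\kappa}$, is a braided equivalence between the braidings $\up^{\gamma\cdot\lambda'}P$ and $\up^{(\mu,\mu')}P$. It matches $R$ with $\bU^+$. The required equivalence now follows from (b) and (c). Since $\kappa$ has integer coefficients, this change of monoidal structure alters the action and the coaction of $R$ only by monomials in the $\mathbf K_i^{\pm1}$. The operators $\up^{\lambda_a}$ and $\up^{\gamma_a}$ are also such monomials. Finally, a finite functional restricts to an element of the graded dual of $R$. The remaining assertions follow.
\end{proof}

We come to the second main result.

\begin{theorem}\label{double}
With the notation above, the following hold.
\begin{enumerate}
\item The category of Yetter--Drinfeld supermodules over $\fu$ is braided equivalent to $\sG$, by an equivalence which preserves the underlying superspaces.
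\item The action of $\fu$ on the objects of $\sG$ is given by an injective superalgebra homomorphism $\iota:\fu\to\bU$ with $\iota(K_a)=\mathbf K_a\mathbf K_{-a}$. In particular, if $\up$ is not a root of unity, there is an embedding
\[
\Uq\hookrightarrow\Ugl.
\]
\item There is a Drinfeld twist $\mathcal J$ for $\bU$, acting on tensor products of objects of $\sG$, such that
\[
(\iota\ot\iota)\Delta(x)=\mathcal J\,\Delta(\iota(x))\,\mathcal J^{-1}\qquad(x\in\fu).
\]
\item If $\ell<\infty$, then $\mathcal J\in\bU\ot\bU$, and the quantum double $D(\fu)$ is isomorphic to the twist $\bU^{\mathcal J}$ as a quasitriangular Hopf superalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{cocycle}, $\fu=\fb^\chi$. By part (1) of that theorem, \eqref{MO} does not change the action of the $K_a$. So (d) preserves our condition on their eigenvalues, and (1) follows from Lemma \ref{borel}.

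Take $h=L_{ij}$ in \eqref{MO}. The resulting operator is a signed sum, over $i\le k\le l\le j$, of products of three operators. These are the actions of $\chi(L_{ik},-)$, of $L_{kl}\in\fb$, and of $\chi^{-1}(-,L_{lj})$. By Theorem \ref{cocycle}(2) and Lemma \ref{borel}, each of them is given by an element of $\bU$ which does not depend on the module. Hence every $x\in\fu$ acts on all objects of $\sG$ as one element $\iota(x)\in\bU$.

This element is unique. Indeed, $\sG$ contains the quotients of $\bU$ by the left ideals generated by the $\mathbf K_i-\up^{\mu_i}$ and a power of the augmentation ideal of $\bU^-$. By the triangular decomposition, no nonzero element of $\bU$ annihilates all of them. Thus $\iota$ is a homomorphism.

To see that $\iota$ is injective, let $M=\fu\ot_{\kk\Gamma}\kk_\lambda$, where $K^\gamma$ acts on $\kk_\lambda$ by $\up^{\gamma\cdot\lambda}$. Let $\mathsf S$ be the antipode. The superspace $\fu\ot M$, with the coaction $\Delta\ot1$ and the action
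\[
h(x\ot m)=h_{(1)}\,x\,\mathsf S(h_{(3)})\ot h_{(2)}m,
\]
is a Yetter--Drinfeld supermodule of the kind considered. The map $\varepsilon\ot1$ is a $\fu$-linear surjection from it onto $M$. So $\ker\iota$ annihilates $M$ for every $\lambda\in\Gamma$. By the PBW basis, $\ker\iota=0$, proving (2).

The monoidal structure of the equivalence in (1) is a natural linear automorphism $\mathcal J$ of $M\ot N$, for $M,N\in\sG$. Its associativity condition is the twist equation, and its $\fu$-linearity is the formula in (3).

If $\ell<\infty$, the two categories in (1) consist of all supermodules over the finite dimensional algebras $D(\fu)$ and $\bU$. Each algebra is the endomorphism algebra of its forgetful functor, so (1) gives an isomorphism between them. Likewise $\mathcal J\in\bU\ot\bU$. Since the equivalence is monoidal and braided, this isomorphism matches the comultiplication and the $R$-matrix of $D(\fu)$ with those of $\bU^{\mathcal J}$.
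\end{proof}

\begin{example}
Let $n=1$ and $K=\mathbf K_1\mathbf K_{-1}$. In $U(1,0)$ we have $L_{-1,1}^2=zK_1^2/(\up+\up^{-1})$, and so $\chi(L_{-1,1},L_{-1,1})=z/(\up+\up^{-1})$. For suitably normalised odd generators $E,F$ of $U_\up(\mathfrak{gl}_{1|1})$, with $E^2=F^2=0$ and $EF+FE=(K-K^{-1})/z$, formula \eqref{MO} gives
\[
\iota(L_{-1,1})=z\Bigl(E+\frac{K+K^{-1}}{\up+\up^{-1}}\,F\Bigr).
\]
The square of this element is $z(K^2-K^{-2})/(\up+\up^{-1})$, in agreement with \eqref{cliff}.
\end{example}

\begin{remarks}
(1) In characteristic $0$, the existence of some cocycle for the small quantum queer supergroup could also be deduced from the general theorem of Angiono and Garc\'ia Iglesias \cite{AG}, once this algebra is recognised as a lifting of a Nichols algebra. The direct construction in Section 6 covers $\Uq$ itself and positive characteristic. It also provides the finiteness on which the embedding rests.

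(2) Theorem \ref{Rmatrix}, Theorem \ref{cocycle} and Corollary \ref{schur} hold in every characteristic other than $2$. Characteristic $0$ is assumed in Section 7 in order to quote (a) and (b).

(3) For the polynomial representations at odd roots of unity proposed for study in \cite{DLZ}, we now have a commutative tensor product and a monoidal restriction functor from the $q$-Schur superalgebras $\sS(n|n,r)$. These are structural results; they do not by themselves determine the irreducible characters.
\end{remarks}

\begin{thebibliography}{AAGMV}
\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. 7 (2017), 353--573.
\bibitem[AAGMV]{AAGMV} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka and C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra 218 (2014), 684--703.
\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type II: all liftings are cocycle deformations}, Selecta Math. 25 (2019), Paper 5.
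\bibitem[Be]{Be} Yu. Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures 5 (1997), 155--204.
\bibitem[Bi]{Bi} J. Bichon, \emph{Hopf--Galois objects and cogroupoids}, Rev. Un. Mat. Argentina 55 (2014), 11--69.
\bibitem[CW]{CW} Z. Chang and Y. Wang, \emph{Braided tensor products and polynomial invariants for the quantum queer superalgebra}, arXiv:2308.13132.
\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.
\bibitem[DGLW]{DGLW} J. Du, H. Gu, Z. Li and J. Wan, \emph{Constructing the quantum queer supergroup using Hecke--Clifford superalgebras}, arXiv:2411.14764.
\bibitem[DLZ]{DLZ} J. Du, Y. Lin and Z. Zhou, \emph{Quantum queer supergroups via $\up$-differential operators}, arXiv:2010.16002.
\bibitem[DW]{DW} J. Du and J. Wan, \emph{Presenting queer Schur superalgebras}, Int. Math. Res. Not. (2015), 2210--2272.
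\bibitem[FS]{FS} Q. Fu and C. Sun, \emph{Presenting integral queer Schur superalgebras}, arXiv:2612.15976.
\bibitem[GJKK]{GJKK} D. Grantcharov, J. H. Jung, S.-J. Kang and M. Kim, \emph{Highest weight modules over quantum queer superalgebra $U_q(\mathfrak q(n))$}, Comm. Math. Phys. 296 (2010), 827--860.
\bibitem[JN]{JN} A. Jones and M. Nazarov, \emph{Affine Sergeev algebra and $q$-analogues of the Young symmetrizers for projective representations of the symmetric group}, Proc. London Math. Soc. 78 (1999), 481--512.
\bibitem[LS]{LS} D. Leites and A. Shapovalov, \emph{Manin--Olshansky triples for Lie superalgebras}, arXiv:math/0004186.
\bibitem[LY]{LY} L. Luo and S. Yu, \emph{Submatrices of character tables and centers of ordinary and queer $q$-Schur superalgebras}, arXiv:2611.20015.
\bibitem[Ma]{Ma} S. Majid, \emph{Double-bosonization of braided groups and the construction of $U_q(\mathfrak g)$}, Math. Proc. Cambridge Philos. Soc. 125 (1999), 151--192.
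\bibitem[MO]{MO} S. Majid and R. Oeckl, \emph{Twisting of quantum differentials and the Planck scale Hopf algebra}, Comm. Math. Phys. 205 (1999), 617--655.
\bibitem[Ms]{Ms} A. Masuoka, \emph{Construction of quantized enveloping algebras by cocycle deformation}, Arab. J. Sci. Eng. Sect. C 33 (2008), 387--406.
\bibitem[Ol]{Ol} G. I. Olshanski, \emph{Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra}, Lett. Math. Phys. 24 (1992), 93--102.
\bibitem[Sa]{Sa} A. Savage, \emph{The quantum isomeric supercategory}, arXiv:2207.03254.
\bibitem[Ya]{Ya} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994), 15--87.
\end{thebibliography}
\end{document}
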